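\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\title{Real threefold flops and Dehn surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the flop of an irreducible curve on a smooth real threefold changes the real locus by a Dehn surgery of distance $0$, $2$ or $4$, and that the distance is $2$ exactly when the non-commutative width is odd. We also determine which pairs of 3-manifolds are the real loci of birational smooth minimal models.
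\end{abstract}

\maketitle

\section{Introduction}
\subsection{Result}
Let $X$ be a smooth threefold over $\RR$, and let
\[
X \stackrel{f}{\longrightarrow} Y \longleftarrow X^+
\]
be a flop defined over $\RR$. Suppose first that the exceptional locus of $f$ is a curve $C\cong\PP^1_{\RR}$, and let $C^+$ be the flopped curve. The knots $C(\RR)\subset X(\RR)$ and $C^+(\RR)\subset X^+(\RR)$ have the same complement, so the two real loci differ by a Dehn surgery. Its \emph{distance} is
\[
\Delta(C):=|\mu\cdot\mu^+|,
\]
where $\mu,\mu^+$ are the two meridians on the boundary of a tubular neighborhood.

Koll\'ar~\cite{Kol3} showed that $\Delta(C)=2$ for a $(-1,-1)$-curve. He combined this with Benedetti--Marin's classification of 3-manifolds up to surgeries of even distance~\cite{BM} to prove the Nash conjecture for Moishezon threefolds. The divisorial steps of the real minimal model program are studied in~\cite{Kol2}. As far as we know, the topological effect of a general flop has not been determined.

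Over $\CC$ there are many other flops. They have a length $l\in\{1,\dots,6\}$~\cite{KaMo}, they vary in moduli, and they have recently been classified by Brown--Wemyss~\cite{BW,Wem}. Another invariant is Donovan--Wemyss's non-commutative width $\wid(C)$, the dimension of the contraction algebra~\cite{DW}, which can be arbitrarily large. Our main result says that only three surgeries occur.

\begin{thm}\label{thm:local}
We have $\Delta(C)\in\{0,2,4\}$, and all three values occur. Moreover:
\begin{enumerate}
\item[(i)] $\Delta(C)=2$ if and only if $\wid(C)$ is odd.
\item[(ii)] $\Delta(C)=4$ is possible only for $l=2$.
\item[(iii)] $\Delta(C)=0$ for $l=4,6$, and $\Delta(C)=2$ for $l=5$.
\end{enumerate}
\end{thm}

Thus the surgery is trivial, or has coefficient $1/2$ or $\pm1/4$ modulo $\ZZ$. For $l\neq2$ this coefficient depends only on the complex flop. Allowing reducible exceptional curves, we obtain a global statement.

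\begin{thm}\label{thm:global}
For non-empty closed 3-manifolds $M$ and $M^+$, the following are equivalent.
\begin{enumerate}
\item[(a)] There are smooth projective real threefolds $X$, $X^+$ with nef canonical classes, birational over $\RR$, such that $X(\RR)\cong M$ and $X^+(\RR)\cong M^+$.
\item[(b)] $M^+$ is obtained from $M$ by finitely many Dehn surgeries of even distance.
\end{enumerate}
If these hold, one can take $X$ and $X^+$ of general type.
\end{thm}

We use the deformation of a flopping contraction to a contraction of disjoint $(-1,-1)$-curves, due to Friedman~\cite{Fri} and Bryan--Katz--Leung~\cite{BKL}. Performed over $\RR$, it preserves the topology on both sides of the flop. This gives
\[
\Delta(C)=2\,\Bigl|\sum_k \pm w_k^2\Bigr|,
\]
where $w_k$ are the winding numbers of the new real curves along $C(\RR)$. Toda's formula for the width~\cite{Tod} then determines $\Delta(C)$ modulo $4$. To bound the sum, we use the root system of a hyperplane section to choose a deformation in which almost every $w_k$ vanishes.

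\subsection{Examples and a remark}
\begin{exam}\label{exam}
For $\delta\in\{-1,0,1\}$, glue two copies of $\mathbb{A}^3_{\RR}$ by
\[
(b,w,\zeta)=\bigl(a^{-1},\ a^3v+z^2+a^2(\delta z^2+z^3),\ a^{-1}z\bigr).
\]
The curve $C=\{v=z=0\}\cup\{w=\zeta=0\}$ is a flopping curve of length two. For $\delta=0$ this is Laufer's example~\cite{Lau}, and $\delta=\pm1$ give two real forms of one of the flops listed in~\cite{Wem}. In Appendix~\ref{app} we compute
\[
\Delta(C)=4,\ 2,\ 0 \quad\text{for}\quad \delta=-1,\ 0,\ 1 .
\]
\end{exam}

\begin{exam}
For connected orientable $M$ and $M^+$, condition (b) holds if and only if $H_1(M,\ZZ/2)$ and $H_1(M^+,\ZZ/2)$ have the same dimension (\cite{BM}, see also~\cite[Section~2]{Kol3}). So any $\ZZ/2$-homology sphere is the real locus of a smooth minimal threefold that has another minimal model with real locus $S^3$.
\end{exam}

\begin{rmk}
The flops in~\cite{Kol3} also realize every surgery of distance two, but they lead to non-projective spaces in general. The implication (b)$\Rightarrow$(a) therefore needs a different construction. We do not treat flips or singular threefolds.
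\end{rmk}

\section{Preliminary}
\subsection{Real flopping contractions}
A \emph{flopping contraction} of a smooth threefold is a small projective birational morphism $f\colon X\to Y$ to a normal variety such that $K_X$ is $f$-trivial. Its flop is $\Proj\bigoplus_{m\ge0}f_*L^{-m}$, where $L$ is $f$-ample. We work analytically near a fiber $C=f^{-1}(o)$, which for now may be reducible. An object is \emph{real} if it is compatible with complex conjugation. Only real points $o$ affect the real locus, so we assume that $o$ is real.

Near $o$, the threefold $Y$ has an equation $\xi^2=F$, and the involution $\iota\colon\xi\mapsto-\xi$ acts by $-1$ on the local class group. Hence the flop is locally $\iota\circ f\colon X\to Y$; in particular it is smooth~\cite[Theorem~2.4]{Kol1}.

We use two facts from~\cite[Section~3]{Kol3}. The flop of a $(-1,-1)$-curve with real points is a surgery of distance two. Every surgery of even distance is a composite of surgeries of distance two.

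\subsection{The root system}
Let $t$ be a general real element of the maximal ideal at $o$. By~\cite{Rei}, the surface $\overline{S}=\{t=0\}\subset Y$ has a Du Val singularity, and $S=f^{-1}(\overline{S})$ is a normal surface dominated by its minimal resolution. Let $R$ be the root system whose simple roots are the exceptional curves of that resolution, and let $I$ be the set of those contracted in $S$. Write $R_I$ and $W_I$ for the corresponding subsystem and Weyl group, and set
\[
\hh=\Hom(\ZZ R,\CC),\qquad B=\hh/W_I .
\]
The quotient $B$ is an affine space.

\begin{thm}[{\cite{Pin}, \cite{KaMo}, see also \cite[Section~2.1]{BKL}}]\label{thm:family}
There is a family of contractions $\sS\to\overline{\sS}$ over $B$ with central fiber $S\to\overline{S}$, such that $f$ is its pull-back by a holomorphic arc $t\mapsto\gamma(t)\in B$. It has the following properties.
\begin{enumerate}
\item[(i)] Let $\lambda\in\hh$ lie over $b\in B$, and put $R_\lambda=\{\beta\in R:\beta(\lambda)=0\}$. The exceptional curves of $\sS_b$ correspond to the simple roots of $R_\lambda$ outside $R_I$, and these roots are their classes.
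\item[(ii)] If a component of $I$ has type $A_{n-1}$, with roots $z_i-z_j$ where $\sum z_i=0$, then near the corresponding singular point $\sS$ is given by $xy=\prod_i(z-z_i)$.
\end{enumerate}
\end{thm}

The family $\overline{\sS}$ again has an equation $\xi^2=F$. So $\iota$ acts on it, and describes the flop for nearby arcs as well.

These data are real. Indeed, $\overline{S}$ has a real weighted homogeneous equation, so its semiuniversal deformation is real and $Y$ is induced from it by a real arc. The Weyl cover $\hh$ of its base classifies simultaneous resolutions~\cite{Art}. It therefore inherits a conjugation, which is antilinear by homogeneity. This conjugation maps $\beta^\perp$ to $(\sigma\beta)^\perp$, where $\sigma$ is the action of conjugation on the exceptional curves. Since $R$ is irreducible, after rescaling $\lambda$ by a constant we have
\[
\beta(\overline{\lambda})=\overline{(\sigma\beta)(\lambda)}.
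\]
As $\sigma$ preserves $I$, the conjugation descends to $\sS\to B$. The lift $\gamma$ of the arc inducing $Y$ is determined by $X$, hence real. Finally, suppose that a singular point of $S$ is isomorphic over $\RR$ to $xy=z^n$. Then the coordinates in (ii) can be taken real: the deformation is given by a real polynomial in $z$, and its roots are real functions on $\hh$ because the simultaneous resolution is real.

\subsection{Generic real deformations}
Let $\mathfrak{D}\subset B$ be the image of the hyperplanes $\beta^\perp$ with $\beta\notin R_I$. Since $f$ is small, $\gamma$ meets $\mathfrak{D}$ only at $t=0$. Call an arc \emph{generic} if it meets $\mathfrak{D}$ transversally, and only at points where $R_\lambda=\{\pm\beta\}$. The exceptional locus over a generic arc consists of disjoint $(-1,-1)$-curves~\cite[Section~2.1]{BKL}.

Every real arc near $\gamma$ has arbitrarily small real translates that are generic. Indeed, the translation vectors that fail lie in a countable union of complex submanifolds of $B$ of positive codimension. Such a union meets $B(\RR)$ in a set of measure zero.

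Fix a Milnor ball for $Y\subset\CC^4$ of small radius $\epsilon$. Let $N\subset X(\RR)$ and $N^+\subset X^+(\RR)$ be its preimages, and let $T$ be their common boundary. We orient $N$ by the residue 3-form. For a real arc $\gamma'$ close to $\gamma$, define $X'$, $N'$, $N'^+$, $T'$ in the same way. Along the segment from $\gamma$ to $\gamma'$, the threefolds stay smooth and transverse to the boundary of the ball. Ehresmann's theorem gives diffeomorphisms
\begin{equation}\label{ehr}
N\cong N',\qquad N^+\cong N'^+
\end{equation}
which agree near the boundary. Taking $\gamma'$ generic, we obtain:

\begin{prop}\label{prop:link}
Every flop of a smooth real threefold changes the real locus by surgeries of distance two along the components of a link.
\end{prop}

\subsection{Irreducible curves}\label{subsec:irr}
Now suppose that $C\cong\PP^1_{\RR}$. The \emph{degree} of a root is its coefficient at $C$. If $n_j$ is the number of curves of degree $j$ over a generic arc, Toda's formula~\cite[Theorem~1.1]{Tod} states that
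\begin{equation}\label{toda}
\wid(C)=\sum_j j^2n_j .
\end{equation}

By the main theorem of~\cite{KaMo}, for $l=1,\dots,6$ the type of $R$ is $A_1$, $D_4$, $E_6$, $E_7$, $E_8$, $E_8$, and $C$ is the vertex of multiplicity $l$. For $l\ge2$ the components of $I$ have types $A_{m_r-1}$, as follows:
\[
\begin{array}{c|ccccc}
l&2&3&4&5&6\\ \hline
(m_1,m_2,\dots)&(2,2,2)&(2,3,3)&(2,3,4)&(4,5)&(2,3,5)
\end{array}
\]
Let $P_r=\prod_i(z-z_{r,i})$ be the polynomials of Theorem~\ref{thm:family}~(ii), and let $\tau$ be the projection of the simple root $C$ orthogonal to $I$. Then $\tau$ and the coefficients of the $P_r$ are coordinates on $B$.

A root $\beta$ of degree $j>0$ pairs with the roots of $R_I$ to $0$ or $\pm1$. So its projection to each component is zero or a minuscule weight. Choosing the signs of the $z_{r,i}$ suitably, we get
\begin{equation}\label{root}
\beta=j\tau+\sum_r\sum_{i\in J_r}z_{r,i},\qquad 0\le|J_r|<m_r .
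\end{equation}
Here $|J_r|\equiv j \pmod{m_r}$, except that $|J_2|\equiv2j\pmod 5$ when $l=5$.

Since $X$ is smooth, the constant term of each $P_r$ has a simple zero along $\gamma$. Thus along $\gamma$ we have convergent Puiseux expansions
\begin{equation}\label{size}
\tau=O(t),\qquad z_{r,i}=\kappa_r\,\omega_r^{\,i}\,t^{1/m_r}+O(t^{2/m_r}),
\end{equation}
where $\kappa_r\neq0$ and $\omega_r$ is a primitive $m_r$-th root of unity.

We may assume that the singular point $p\in S$ with $r=1$ is real. It is then isomorphic over $\RR$ to $xy=z^{m_1}$. For $m_1=2$ this holds because $p$ is not isolated in $S(\RR)$, and for $m_1=4$ because $\sigma$ is trivial. The curve $C$ meets an end of the chain over $p$, so we may take $x$ to be a local parameter on $C$. We reparametrize $\gamma$ so that the constant term of $P_1$ is $-t$.

In a small neighborhood of $C$ in $\sS$, a line bundle is determined by its degree on $C$. The divisor $\{x=0\}$ and another real divisor transverse to $C$ therefore define a real morphism
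\begin{equation}\label{u}
u\colon\sS\to\PP^1,\qquad u^{-1}(0)=\{x=0\},
\end{equation}
which is an isomorphism on $C$. For $l=1$ we use any two such divisors.

\section{Proof of Theorem~\ref{thm:local}}
\subsection{A formula for the distance}
In the first lemma $C$ may be reducible. For any real morphism $u\colon\sS\to\PP^1$ defined near $C$, let $d(u)$ be the degree of
\[
(u,u\circ\iota)\colon T\to\PP^1(\RR)\times\PP^1(\RR).
\]

\begin{lem}\label{lem:sum}
Let $\gamma'$ be a generic real arc close to $\gamma$, and let $C_k$ be the exceptional curves over $\gamma'$ that have real points. Let $w_k$ be the degree of $u\colon C_k(\RR)\to\PP^1(\RR)$. Then
\[
d(u)=2\sum_k\varepsilon_kw_k^2,
\]
with signs $\varepsilon_k=\pm1$ independent of $u$.
\end{lem}
\begin{proof}
By homotopy invariance, we can compute $d(u)$ on $T'$. Remove from $N'$ small solid tori $N_k$ around the $C_k(\RR)$, with $\iota$-invariant boundaries $T_k$. The map $(u,u\circ\iota)$ is defined on the remaining oriented manifold, so $d(u)$ is the sum of its degrees on the $T_k$.

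Let $\phi_k\in H^1(T_k,\ZZ)$ be the restriction of a generator of $H^1(N_k,\ZZ)$. With suitable orientations, $u$ and $u\circ\iota$ represent $w_k\phi_k$ and $w_k\iota^*\phi_k$. The classes $\phi_k$ and $\iota^*\phi_k$ are dual to the two meridians of the flop of a $(-1,-1)$-curve. So their product is $2\varepsilon_k$ for a sign $\varepsilon_k$.
\end{proof}

Return to $C\cong\PP^1_{\RR}$, and take $u$ as in~(\ref{u}). Then $N$ is a solid torus with core $C(\RR)$ (cf.~\cite{Dur}), and the classes of $u$ and $u\circ\iota$ on $T$ are dual to $\mu$ and $\mu^+$. Therefore
\begin{equation}\label{formula}
\Delta(C)=|d(u)|=2\,\Bigl|\sum_k\varepsilon_kw_k^2\Bigr|.
\end{equation}
Equivalently, $\Delta(C)$ is the absolute value of the degree of $u\circ\iota$ on a meridian of $C(\RR)$.

If $C_k$ has degree $j$, then $|w_k|\le j$ and $w_k\equiv j\pmod2$. The curves without real points either come in conjugate pairs, or are pointless conics and have even degree. Comparing (\ref{toda}) with (\ref{formula}), we find
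\begin{equation}\label{parity}
\Delta(C)\equiv2\wid(C)\pmod 4 .
\end{equation}

For $l\ge2$, a non-zero term of (\ref{formula}) must satisfy two conditions.

\begin{lem}\label{lem:vanish}
Suppose that $w_k\neq0$, and let $b\in B(\RR)$ be the point under $C_k$. Then $P_1$ has a real root at $b$. Moreover, the root (\ref{root}) of $C_k$ is \emph{self-conjugate}: conjugation preserves the chosen collection $(J_r)$ of roots of the polynomials $P_r$.
\end{lem}
\begin{proof}
The curve $C_k$ has a real point with $x=0$, and there $P_1(z)=0$. The conjugate collection defines another positive root vanishing at the same $\lambda$. By genericity, there is only one such root.
\end{proof}

\subsection{Lengths one and two}
For $l=1$ we have $B=\CC$, and we may take $\gamma(t)=\pm t^n$. The arc $\pm(t^n+s)$ with small $s>0$ is generic and has at most one real zero. So $\Delta(C)\le2$ by~(\ref{formula}).

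The next bound settles $l=2$ and will also be used for $l=3$.

\begin{lem}\label{lem:bound}
We have $\Delta(C)\le4$ if $l=2$, and $\Delta(C)\le12$ if $l=3$.
\end{lem}
\begin{proof}
For general $c\in\RR$, let $D^+\subset X$ be the closure of $\{u\circ\iota=c\}$. As $\iota$ acts by $-1$ on the class group, $D^+\cdot C=-1$. The involution $\iota$ of $\overline{S}$ lifts to the minimal resolution and preserves the trivalent vertex, so it lifts to $S$. Hence
\[
D^+|_S=\Gamma'+mC,
\]
where $\Gamma'$ meets $C$ transversally at one general point. On $S$ we have $C^2=1-\sum_r1/m_r$. Thus $m=-2/C^2$, which is $4$ for $l=2$ and $12$ for $l=3$.

Near $p$, the threefold $X$ is $xy=z^2-t$. Consider the smooth surface $D=\{x=0\}$ and the smooth curve $\Gamma=\{x=z=0\}\subset D\cap S$. Since $D|_S=2\Gamma$, we have $C\cdot\Gamma=1/2$, and so $(D^+\cdot\Gamma)_p=m/2$. The plane curve $D^+|_D$ therefore has multiplicity at most $m/2$ at $p$, and at most $m$ real half-branches. A small circle around $p$ in $D(\RR)$ is a meridian, and on it $u\circ\iota$ takes the value $c$ at most $m$ times.
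\end{proof}

\subsection{Lengths four and six}\label{subsec:46}
We begin with an argument valid for $l=3,4,6$. Write $P_1=z^2-a^2$, so that $a^2=t$ along $\gamma$. A root of degree $j>0$ equals $h$ for even $j$ and $h\pm a$ for odd $j$, where
\[
h=j\tau+\sum_{i\in J_2}z_{2,i}+\sum_{i\in J_3}z_{3,i}.
\]
We regard $h$ as a Puiseux series in $t>0$. Call it \emph{large} if its leading exponent is at most $1/3$. We choose $\epsilon$ small in terms of these finitely many series.

For $0<s\ll\epsilon$, define $\gamma_s$ by setting
\[
a^2=t-s
\]
and keeping the other coordinates of $\gamma$. Let $\gamma'$ be a sufficiently small generic real translate of $\gamma_s$. By Lemma~\ref{lem:vanish}, only curves with $t\in[s/2,\epsilon]$ contribute to~(\ref{formula}).

Roots of even degree do not vanish on this interval along $\gamma_s$, since they have the same values as along $\gamma$. A root of odd degree can vanish only where
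\begin{equation}\label{wall}
t-s=h(t)^2 .
\end{equation}
This is impossible for large $h$, since then $|h|^2>t\ge|t-s|$. The interval is compact and $P_2,P_3$ have simple roots on it, so both statements persist for $\gamma'$. Thus only roots of odd degree for which $h$ is not large can contribute.

We now apply (\ref{root}) and (\ref{size}). If $l=4$ and $j=1,3$, then the sum over $J_3$ is $\pm z_{3,i}$, so $h$ has leading exponent $1/4$. If $l=6$ and $j=1,3$, then $h$ has leading exponent $1/5$, because no non-empty proper subset of the fifth roots of unity sums to zero. If $l=6$ and $j=5$, then $J_3$ is empty and $|J_2|=2$, so $h$ has leading exponent $1/3$. In every case $h$ is large. Hence $\Delta(C)=0$ for $l=4,6$.

\subsection{Length three}
Here the roots of degrees $1,2,3$ have the form
\[
\tau+e\pm a,\qquad 2\tau-e,\qquad 3\tau\pm a,\qquad\text{where } e=z_{2,i}+z_{3,k}.
\]
At most one self-conjugate choice of $e$ fails to be large. Indeed, if $\sigma$ is trivial, then $P_2$ and $P_3$ each have exactly one real root. Otherwise they are conjugate, and a self-conjugate choice is $e=2\operatorname{Re}z_{2,i}$. At most one of the three numbers $\kappa_2\omega_2^{\,i}$ is purely imaginary.

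If $h$ is real and not large, then $h=O(t^{2/3})$, so the derivative of $t-h^2$ is close to $1$. Equation (\ref{wall}) then has a single solution, which is simple, and this persists for $\gamma'$. So at most two curves over $\gamma'$ contribute, one of degree $3$ and one of degree $1$. If the first had $|w_k|=3$, we would get $\Delta(C)\ge16$, contrary to Lemma~\ref{lem:bound}. Hence $\Delta(C)\le4$. If every self-conjugate $e$ is large, the second curve is absent and $\Delta(C)\le2$.

It remains to treat the case where a self-conjugate $e$ is $O(t^{2/3})$. We show that then $8$ divides $\Delta(C)$, which forces $\Delta(C)=0$. Put
\[
\beta_1=\tau+e+a,\qquad\beta_2=2\tau-e,\qquad\beta_3=\beta_1+\beta_2=3\tau+a .
\]
Along $\gamma$, the root $\beta_2$ is a non-zero real Puiseux series without constant term, so its derivative does not vanish on $(0,\epsilon]$. For small $t_0>0$ set
\[
s'=-\beta_2(t_0)/2,\qquad s=t_0-9\bigl(\tau(t_0)+s'\bigr)^2,
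\]
and modify $\gamma_s$ by adding $s'$ to $\tau$. We have $s'=O(t_0^{2/3})$, and $s/t_0\to1$ as $t_0\to0$. So the previous estimates remain valid on $[s/2,\epsilon]$. Up to the sign of $a$, the only self-conjugate roots of positive degree that vanish there are $\beta_1,\beta_2,\beta_3$. Their equations, $\beta_2=0$ and the two cases of (\ref{wall}), have the single simple solution $t_0$.

Translate this arc slightly, so that at $t_0$ it passes through a general real point of the stratum $\beta_1=\beta_2=0$. At that point $a\neq0$, and $R_\lambda$ has type $A_2$ with two real exceptional curves. Locally the contraction is therefore the small resolution of
\[
x'y'=f_1f_2f_3
\]
given by the graph of $(x'/f_1,\ x'/f_1f_2)$. Here $x',y'$ are real coordinates, and the $f_i$ are real functions of two further coordinates defining smooth, pairwise transverse curves. By symmetry, we may assume that $u_1=x'/f_1$ is a coordinate on the curve of class $\beta_1$. It is constant on the curve of class $\beta_2$.

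On the flopped side, $u_1\circ\iota$ and $y'/f_1$ are coordinates on one exceptional curve and constant on the other. They pull back $\oO(1)$ to the same divisor class, so this is the same curve for both. Hence their classes on the real link agree up to sign. A general fiber of $(x'/f_1,y'/f_1)$ is a smooth curve $cc'f_1=f_2f_3$, which meets the real link in two points. It follows that $|d(u_1)|\le2$ for this local flop.

Now take a further small generic real translate. It has three real curves near this point, of classes $\beta_1,\beta_2,\beta_3$. The map $u_1$ extends to the deformation by the same formula, and has degrees $1,0,1$ on these curves. Lemma~\ref{lem:sum} gives $d(u_1)=2(\varepsilon_1+\varepsilon_3)$, so $\varepsilon_3=-\varepsilon_1$. No other curve contributes to $d(u)$, and therefore
\[
d(u)=2\varepsilon_1(w_1^2-w_3^2)+2\varepsilon_2w_2^2 .
\]
As $w_1,w_3$ are odd and $w_2$ is even, this is divisible by $8$.

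\subsection{Length five}
For $0<s\ll\epsilon$, we now use the arc
\[
\gamma_s(t)=\bigl(\tau(t-s),\ P_1(t-s),\ P_2(t)\bigr),
\]
where the entries denote the coordinates of $\gamma$. For real $t<s$, the polynomial $P_1$ has no real root, since its roots satisfy $z^4=(t-s)(1+O(z))$.

Let $t\ge s$. For a root of degree $1\le j\le4$, the sum over $J_2$ in (\ref{root}) has size comparable to $t^{1/5}$, while the other terms are $O(t^{1/4})$. Such a root does not vanish. The four roots of degree $5$ are $5\tau+z_{1,i}$. Their product $P_1(-5\tau)$ vanishes only at $t=s$, and to first order. These four roots form one $W_I$-orbit, so the fiber at $t=s$ has a single exceptional curve $C'$. It is smooth and real, of degree $5$.

By Lemma~\ref{lem:vanish}, over a small generic real translate of $\gamma_s$ just one curve can contribute to (\ref{formula}). It is a small deformation of $C'$, and so has the same winding number $w$.

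The surface containing $C'$ has equation $xy=z^4$ near $p$. Away from its singular point, every zero of $x|_{C'}$ thus has order divisible by $4$. Consequently $u|_{C'(\RR)}$ changes sign at no more than one of its zeros, and $|w|\le1$. Since $w$ is odd, we get $\Delta(C)=2$.

Together with (\ref{parity}) and Example~\ref{exam}, this proves Theorem~\ref{thm:local}. \qed

\section{Proof of Theorem~\ref{thm:global}}
Assume (a). Then $X$ and $X^+$ are connected by flops~\cite{Kol1,Kaw}. These flops arise as the steps of a log minimal model program, so they can be taken over $\RR$ (cf.~\cite[Section~2.2]{KM}). All the intermediate threefolds are smooth, and (b) follows from Proposition~\ref{prop:link}.

Assume (b). We may suppose that every surgery has distance two. By general position, we may perform them simultaneously along a link in $M$. We first realize both manifolds by equations on one 4-manifold.

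\begin{lem}\label{lem:top}
There are a closed connected 4-manifold $W$, Hermitian line bundles $L_1,L_2$ on $W$, and smooth sections $a$ of $L_1$ and $b$ of $L_2$, such that
\begin{equation}\label{zero}
M\cong\{a=\theta b\},\qquad M^+\cong\{a=\theta\overline{b}\}.
\end{equation}
Here $\theta$ runs over the unit circle bundles of $\Hom(L_2,L_1)$ and $\Hom(\overline{L}_2,L_1)$ respectively, and both equations are transverse.
\end{lem}
\begin{proof}
Let $E$ be the exterior of the link. On each boundary torus $|\mu\cdot\mu^+|=2$, so $(\mu\pm\mu^+)/2$ is an integral basis of homology. Identify the torus with $S^1\times S^1$ so that $\mu=(1,1)$ and $\mu^+=(1,-1)$. For each torus, attach to $E\times[-1,1]$ a copy of
\[
\{(a,b)\in\CC^2:\ |ab|\le1,\ |r|\le1\},\qquad r=|a|^2-|b|^2,
\]
along the face $|ab|=1$, using the map $(\arg a,\arg b,r)$. Call the result $U$.

On the attached pieces, let $L_1,L_2$ be trivial with sections $a,b$. Extend them over $E\times[-1,1]$ as the bundles trivialized by $a$ and $b$, with metrics for which $|a|^2-|b|^2$ is the interval coordinate. Both equations in (\ref{zero}) are transverse over $U$. They cut out $E$ filled by solid tori whose meridians are $(1,1)$ and $(1,-1)$ respectively.

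The unoriented bordism group $\mathfrak{N}_3(\CC\PP^\infty)$ vanishes. Hence the boundary part $r=1$ bounds a compact 4-manifold over which $L_2$ extends. Extend $b$ arbitrarily. Since $a$ has no zero on $r=1$, we can extend $L_1$ and $a$ so that $|a|>|b|$. Fill $r=-1$ in the same way, with the roles exchanged. This creates no new solutions of (\ref{zero}). Finally, connected sums in the region $|a|>|b|$ make the manifold connected.
\end{proof}

Classify $(L_1,L_2)$ by a map $W\to\CC\PP^m\times\CC\PP^m$. The target is a non-singular real algebraic set whose homology modulo $2$ is generated by non-singular algebraic subsets. A smooth map from a closed manifold to such a set can be approximated by a regular map from a non-singular algebraic model of the source~\cite[Chapter~II]{AK}. Take the closure of the graph and resolve its singularities. Since $W$ is compact, this adds no real points. We obtain a smooth projective real fourfold $V$ with $V(\RR)=W$, such that $L_1,L_2$ are restrictions of algebraic line bundles on $V_{\CC}$. We denote these by the same letters.

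Embed $V$ in a real projective space. The sum $q$ of the squares of the coordinates trivializes $\oO(2)$ on $W$. So we may twist the $L_i$ by powers of $\oO(2)$, and assume that they are very ample. Sums of norms of generating sections give real sections $g_i$ of $L_i\otimes\overline{L}_i$ without real zeros. We adjust the identifications with the smooth bundles so that the metrics are
\[
|a|^2=a\overline{a}/g_1,\qquad |b|^2=b\overline{b}/g_2 .
\]

Twist again by $\oO(2k)$, replacing $g_i$ by $q^{2k}g_i$. For large $k$, Weierstrass approximation allows us to replace $a,b$ by $C^1$-close algebraic sections. By transversality, (\ref{zero}) is unaffected by this and by further small changes of $a,b,g_1,g_2$. Real points are Zariski dense in the space of sextuples $(a,\overline{a},b,\overline{b},g_1,g_2)$. Hence we may assume that these six sections define a simple normal crossing divisor.

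Consider the real hypersurface
\[
Y=\{a\,\overline{a}\,g_2=b\,\overline{b}\,g_1\}\subset V .
\]
After multiplying $g_1$ by a general real number close to $1$, it is smooth wherever the two sides are non-zero. At most four of the six sections vanish at any point. So the only singularities of $Y$ are nodes $x_1x_2=y_1y_2$, where two factors vanish on each side. The divisor $Y$ is ample, hence connected, and $K_Y$ is ample for large $k$.

Define a real Weil divisor on $Y$ by
\[
D=\{a=b=0\}+\{\overline{a}=\overline{b}=0\}-\{a=\overline{b}=0\}-\{\overline{a}=b=0\}.
\]
Give the three factors on each side of the equation the weights $\rho=1,-1,0$, in the order written. At a node, the local class of $D$ is
\[
\bigl(\rho(x_1)-\rho(x_2)\bigr)\bigl(\rho(y_1)-\rho(y_2)\bigr)\cdot[\{x_1=y_1=0\}]\neq0 .
\]
Therefore
\[
X=\Proj\bigoplus_{m\ge0}\oO_Y(-mD),\qquad X^+=\Proj\bigoplus_{m\ge0}\oO_Y(mD)
\]
are real projective small resolutions of $Y$. Their canonical classes are nef and big.

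We have $Y(\RR)=\{|a|=|b|\}$, and the real nodes are the real points with $a=b=0$. Near such a node, $X$ is the blow-up of $(a,b)$ and $X^+$ is the blow-up of $(a,\overline{b})$. So $X(\RR)$ and $X^+(\RR)$ are the two manifolds in (\ref{zero}). This proves (a), with $X$ and $X^+$ of general type. \qed

\appendix
\section{Computation for Example~\ref{exam}}\label{app}
Let $X$ be the glued threefold. The functions $w$ and
\begin{align*}
h&=b^2w-\zeta^2=av+\delta z^2+z^3,& k&=h-\delta w,\\
m&=bk-\zeta w=v-(\delta+z)ah,& \xi&=\zeta k-bw^2=zm-ahw
\end{align*}
are regular on both charts. They define a morphism $f$ from $X$ to
\[
Y=\{\xi^2=wm^2-(k+\delta w)(k^2-w^3)\},
\]
which has an isolated singularity at the origin $o$. The fiber $f^{-1}(o)$ is $C$, with generic ideal $(w,\zeta^2)$. The identities
\[
km+w\xi=b(k^2-w^3),\qquad w^2m+k\xi=\zeta(k^2-w^3)
\]
show that $f$ is birational. The gluing preserves the standard volume form up to sign, so $K_X$ is trivial. Hence $f$ is a flopping contraction of length two in an analytic neighborhood of $C$.

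Take $u=b$. On the transverse plane $b=0$ we have $k=-\zeta^2-\delta w$ and
\[
u\circ\iota=\frac{km-w\xi}{k^2-w^3}=\frac{-2\zeta wk}{k^2-w^3}.
\]
Thus $\Delta(C)$ is twice the absolute value of the local degree at the origin of the real plane map $(k^2-w^3,\,-2\zeta wk)$.

For $\delta=0$ this map is $(\zeta^4-w^3,\,2\zeta^3w)$, of local degree $\pm1$. For $\delta=\pm1$, use the coordinates $(k,\zeta)$ with weights $(3,1)$. The leading part of the map is
\[
(k^2+\delta\zeta^6,\ 2\delta k\zeta^3).
\]
It has an isolated zero, so it determines the local degree. For $\delta=1$ its first component is non-negative, and the degree is $0$. For $\delta=-1$ it is $(k-i\zeta^3)^2$, of degree $\pm2$. This gives $\Delta(C)=4,2,0$ for $\delta=-1,0,1$.

\end{document}
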